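\documentclass[12pt,a4paper]{article}
\usepackage{amsmath}
\begin{document}
\title{Finding a neutral top-pion of unknown mass at a muon collider with minimal luminosity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The known yield of 36--649 events from $\mu^+\mu^-\to\pi^0_t\to\bar tc$ assumes that the top-pion mass is given and that there is no background. We drop both assumptions. We derive a lower bound on the mean luminosity that any energy scan must spend, when no resonance is present, if it is to discover a Breit--Wigner line of unknown mass and width. We then construct an adaptive scan that attains this bound, apart from an edge correction that vanishes for wide mass windows. Its mean cost does not grow with the significance required. As an example, take a narrow state with muon coupling $m_\mu/v$ that decays mainly to top and charm, over an assumed background of $1$~fb. With initial-state radiation and beam spread included, it is discovered anywhere in $200$--$340$~GeV at a global $5\sigma$, with probability at least $95\%$. The scan never uses more than $20$~fb$^{-1}$.
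\end{abstract}

\noindent{\bf PACS number(s)}: 12.60.Nz, 13.66.Fg, 14.65.Ha, 14.80.Mz

\newpage
\noindent{\bf I. Introduction}

\medskip
Because the muon is heavy, a muon collider can form a neutral spin-zero particle directly in the $s$-channel [1]. The rate is useful only close to the resonance. When no other experiment has supplied the mass, the reach of the first muon collider (FMC) therefore depends on how its luminosity is shared among the possible energies.

The neutral top-pion $\pi^0_t$ of topcolor-assisted technicolor (TC2) [2] is a natural target, since it can have a large top--charm coupling [3]. Atwood, Reina and Soni proposed resonant top--charm production as a probe of such couplings [4]. Yue, Liu and Yu applied it to $\pi^0_t$ and found 36--649 observable events in $20$~fb$^{-1}$, for masses from $200$~GeV to the $t\bar t$ threshold [5]. They placed the collider on the peak and neglected radiation and residual background.

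Later work calls these assumptions into question. The LHC has found no top-pion and has constrained TC2 strongly [6]. A CMS search for same-sign top pairs excludes a single spin-zero state with top--charm coupling $\rho_{tc}=1$ from $200$ to $770$~GeV, if its other Yukawa couplings vanish [7]. It sets no limit on such a state for $\rho_{tc}=0.4$, and its signal cancels for a degenerate scalar--pseudoscalar pair. Narrow states of unknown mass thus remain open. For these, initial-state radiation (ISR) reduces the peak substantially [8]. In addition, simulations of single-top production at lepton colliders leave a background after all cuts [9].

Searches over an unknown mass at the FMC have mostly been estimated with a prescribed luminosity at each point of a grid [1,10]. Conway, Wenzel and Eichten improved the search for the Higgs peak by visiting the most promising bins first [11]. KEDR doubled its luminosity at points showing an excess [12], and rescans in axion experiments have been analyzed as sequential tests [13]. In statistics, sequential tests [14] and optimal searches over separate channels [15] are well developed, and adaptivity is known to remove much of the cost of multiple testing [16]. A resonance scan differs from a search over separate channels: each energy probes a continuum of overlapping mass hypotheses, whose width is also unknown. We know of no earlier scan proved optimal for this problem.

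In this paper we give such a scan. Let $W$ be the length of the window in $m^2$, $A$ the area of the accepted line in $s$, and $r$ the ratio of peak signal to background for the broadest line considered. If the resonance may be missed with probability $\beta$, the least mean luminosity spent on a wide window that contains no resonance is
\begin{equation}
L\simeq\frac{W\ln(1/\beta)}{A}\;\frac{\sqrt{1+r}+1}{\sqrt{1+r}-1}.\tag{1}
\end{equation}
The precise statement is Eq.~(19). The lower bound follows the relative-entropy method of Refs.~[14,16], and the scan is a self-exciting process of the kind studied in Ref.~[17]. The new element is a profile of follow-up running, Eq.~(13), which saturates the bound for all masses at once and also covers every smaller width.

Section II gives the couplings and the line shape. In Section III we derive the bound, construct the scan, include ISR and beam spread, and evaluate the luminosities. Section IV contains the conclusions.

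\vspace{0.5cm}
\noindent{\bf II. The couplings and the line shape of the neutral top-pion}

\medskip
We write the two couplings needed as
\begin{equation}
i\kappa\frac{m_\mu}{v}\,\pi^0_t\,\bar\mu\gamma_5\mu+
\Big[\,i\frac{\rho_{tc}}{\sqrt2}\,\pi^0_t\,\bar t_Lc_R+{\rm h.c.}\Big],\tag{2}
\end{equation}
with $v=246.2$~GeV, $m_\mu=0.10566$~GeV and $m_t=172.5$~GeV. In TC2 with a top-pion decay constant of $50$~GeV, one has $\rho_{tc}\simeq3.3K^{tc}_{UR}$ and $K^{tc}_{UR}\le\sqrt{2\varepsilon-\varepsilon^2}$, where $\varepsilon$ is the fraction of $m_t$ not due to topcolor [3,5]. Ref.~[5] uses $\kappa=1$ and saturates this inequality for $0.02\le\varepsilon\le0.08$, which gives $0.66\le\rho_{tc}\le1.3$. The effective theory of Ref.~[6] gives $\kappa\simeq0.3$ for the same decay constant, so we consider both values of $\kappa$. We treat the couplings as free and do not claim that minimal TC2 survives the LHC data.

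For a mass $m$, the partial widths are
\begin{equation}
\Gamma_{\mu\mu}=\frac{\kappa^2m_\mu^2\,m}{8\pi v^2},\qquad
\Gamma_{tc}=\frac{3\rho_{tc}^2\,m}{16\pi}\Big(1-\frac{m_t^2}{m^2}\Big)^2,\tag{3}
\end{equation}
where $\Gamma_{tc}$ includes both $t\bar c$ and $\bar tc$. All other decays enter through the total width $\Gamma$ and through $Br=\Gamma_{tc}/\Gamma$. We use the standard fixed-width cross section [1], $4\pi\Gamma_{\mu\mu}\Gamma_{tc}/[(s-m^2)^2+m^2\Gamma^2]$, and the detection efficiency $0.48$ of Ref.~[5]. The accepted signal is then
\begin{equation}
S(s)=A_0P_g(s-m^2),\qquad P_g(u)=\frac{g}{\pi(u^2+g^2)},\qquad g=m\Gamma,\tag{4}
\end{equation}
\begin{equation}
A_0=0.48\,\frac{\pi\kappa^2m_\mu^2}{2v^2}Br
=5.407\times10^4\,\kappa^2Br\ \ {\rm fb\,GeV^2}.\tag{5}
\end{equation}
At given $\kappa^2Br$, the area $A_0$ depends on neither the mass nor the width. This makes $s$ the convenient scan variable.

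We take $200\le m\le340$~GeV, just below the $t\bar t$ threshold, so that $W=75600$~GeV$^2$. In this window Eq.~(3) gives
\begin{equation}
g\le g_{\max}=3805\,\rho_{tc}^2/Br\ \ {\rm GeV^2}.\tag{6}
\end{equation}

A nearby scalar, such as the top-Higgs, cannot cancel this signal. For unpolarized beams and CP-conserving muon couplings, the interference term contains ${\rm Tr}[(\gamma\cdot p_1+m_\mu)\gamma_5(\gamma\cdot p_2-m_\mu)]=0$. The scalar therefore only adds events. Our discovery guarantee needs only a lower bound on the rate, so it also holds in the degenerate case to which the search of Ref.~[7] is blind.

\vspace{0.5cm}
\noindent{\bf III. The discovery of the neutral top-pion at the FMC}

\medskip
By a \emph{scan} we mean any rule that chooses the setting $s(\ell)$ at integrated luminosity $\ell$ from the data taken so far. It stops at some luminosity $L$, and either announces a discovery or does not. We call a scan \emph{fixed} if its distribution of luminosity is chosen in advance.

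Events occur at the rate $B+S(s(\ell))$ per unit luminosity, where $B$ is a constant accepted background. We write ${\rm Pr}_0$ and $\langle\cdots\rangle_0$ for probabilities and averages when there is no resonance.

Fix an area $A$, a largest half-width $g_0$, and error probabilities with $\alpha+\beta<1$. We require two things of a scan:
\begin{itemize}
\item[(a)] With no resonance, it announces a discovery with probability at most $\alpha$. This refers to the whole scan, so it includes the look-elsewhere effect.
\item[(b)] For every line (4) with area at least $A$, half-width $g\le g_0$ and $m^2$ in the window, it announces a discovery with probability at least $1-\beta$.
\end{itemize}
A scan that ends without a discovery then excludes all these lines at confidence level $1-\beta$.

We call $S_0=AP_{g_0}$ the \emph{design line}, and define
\begin{equation}
r=\frac{A}{\pi g_0B},\qquad y=\sqrt{1+r},\qquad Y=(y-1)g_0,\qquad \nu=\frac{2}{y+1}.\tag{7}
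\end{equation}
These definitions imply
\begin{equation}
\frac{A}{\pi B}=2Y+\frac{Y^2}{g_0},\qquad \frac{2\pi YB}{A}=\nu<1.\tag{8}
\end{equation}
We shall use $\int P_g\,du=1$, the convolution law $P_g*P_t=P_{g+t}$, and the elementary integral
\begin{equation}
2\pi\int_0^YP_{g+t}(u)\,dt=\ln\Big[1+\frac{2gY+Y^2}{u^2+g^2}\Big],\qquad g\ge0.\tag{9}
\end{equation}

\vspace{0.3cm}
\noindent{\bf 1. The luminosity that every scan needs}

\medskip
Two standard facts are needed [14,18]. First, the relative entropy of a counting experiment with rate $\lambda_1(\ell)$, with respect to one with rate $\lambda_2(\ell)$, is
\[
\Big\langle\int_0^L\big[\lambda_1\ln(\lambda_1/\lambda_2)-\lambda_1+\lambda_2\big]d\ell\Big\rangle_1 .
\]
This holds also when the settings and the stopping point depend on earlier data. Second, if some outcome has probabilities $p$ and $p'$ in the two experiments, the relative entropy is at least
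\[
K(p,p')=p\ln\frac p{p'}+(1-p)\ln\frac{1-p}{1-p'}.
\]

By Eq.~(8), the right side of Eq.~(9) at $g=g_0$ equals $\ln(1+S_0/B)$. Hence
\begin{align}
\int B\ln(1+S_0/B)\,du&=2\pi YB=A\nu,\nonumber\\
\int S_0\ln(1+S_0/B)\,du&=2\pi A\int_0^YP_{2g_0+t}(0)\,dt=2A\ln(1/\nu).\tag{10}
\end{align}

Now take $\lambda_1=B$ and $\lambda_2=B+S_0(s(\ell)-m^2)$, and let the outcome be the announcement of a discovery. For each $m^2$ in the window, conditions (a) and (b) give
\[
\Big\langle\int_0^L\big[S_0-B\ln(1+S_0/B)\big]d\ell\Big\rangle_0\ge K(\alpha,1-\beta).
\]
We integrate this over the window. The average is taken with no resonance, so the distribution of $s(\ell)$ and $L$ does not depend on $m$. The integrand is nonnegative, and by Eq.~(10) its integral over all real $m^2$ is $A(1-\nu)$ at every setting. Thus every scan obeys
\begin{equation}
\langle L\rangle_0\ \ge\ L_{\rm any}\equiv\frac{W\,K(\alpha,1-\beta)}{A(1-\nu)}.\tag{11}
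\end{equation}

For a fixed scan the settings are the same under every hypothesis, so the same argument works with $\lambda_1$ and $\lambda_2$ exchanged. The integrand becomes $(B+S_0)\ln(1+S_0/B)-S_0$, and Eq.~(10) gives
\begin{equation}
L\ \ge\ L_{\rm fixed}\equiv\frac{W\,K(1-\beta,\alpha)}{A\,[\,2\ln(1/\nu)-1+\nu\,]}.\tag{12}
\end{equation}

For $5\sigma$ and $95\%$ power we have $\alpha=2.87\times10^{-7}$ and $\beta=0.05$. Then $K(1-\beta,\alpha)=14.11$, while $K(\alpha,1-\beta)$ equals $\ln20=2.996$ to within $6\times10^{-6}$. As the required significance increases, the bound (12) diverges like $\ln(1/\alpha)$, but the bound (11) stays finite.

\vspace{0.3cm}
\noindent{\bf 2. A scan that reaches the bound}

\medskip
Define the luminosity profile
\begin{equation}
h(u)=\frac1A\ln\Big(1+\frac{Y^2}{u^2}\Big)=\frac{2\pi}{A}\int_0^YP_t(u)\,dt,
\qquad \int h\,du=\frac{\nu}{B}.\tag{13}
\end{equation}
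Choose a margin $D>0$ and an integer $n$, and put
\begin{equation}
f=1-\frac1\pi\Big[\arctan\frac{g_0}{D}+\arctan\frac{g_0}{W+D}\Big],\qquad
L_1=\frac{(W+2D)\ln(1/\beta)}{Af}.\tag{14}
\end{equation}
The \emph{cascade scan} has three rules.
\begin{enumerate}
\item Make a first pass that spreads the luminosity $L_1$ uniformly in $s$ over the window, extended by $D$ on each side.
\item For every event, recorded at a setting $s_i$, schedule a follow-up sweep with luminosity distribution $h(s-s_i)\,ds$. Events found in follow-up sweeps are treated in the same way. The sweeps are carried out in turn.
\item Stop and announce a discovery at the $n$th event. Stop without a discovery if all scheduled sweeps are finished before then.
\end{enumerate}

A setting outside the range of the machine is replaced by the nearest end of that range, and its events are recorded at the nominal setting. For a peak inside the range this cannot lower the event rate, so the derivation below is unaffected.

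\medskip
\emph{Luminosity used.} If $N$ events are recorded, then $L\le L_1+N\nu/B$. With no resonance, $\langle N\rangle_0=B\langle L\rangle_0$. Moreover, at most $n-1$ follow-up sweeps are ever made. Therefore
\begin{equation}
\langle L\rangle_0\le L_{\rm mean}\equiv\frac{L_1}{1-\nu},\qquad
L\le L_{\max}\equiv L_1+(n-1)\frac{\nu}{B}.\tag{15}
\end{equation}
The second inequality holds in every run, whether or not a resonance exists.

\medskip
\emph{False discoveries.} With no resonance, the events form a Poisson process of rate $B$ in $\ell$, whatever the settings. A discovery needs $n$ events within $L_{\max}$. Let $\mu=BL_{\max}<n$. Bounding the Poisson tail by a geometric series, and using $n!\ge\sqrt{2\pi n}\,(n/e)^n$, we find
\begin{equation}
{\rm Pr}_0({\rm discovery})\le
\frac{\exp[\,n-\mu-n\ln(n/\mu)\,]}{\sqrt{2\pi n}\,[\,1-\mu/(n+1)\,]}.\tag{16}
\end{equation}
As $n$ grows, $\mu/n\to\nu<1$ and the right side tends to zero. Condition (a) can thus be met for any $\alpha$ without changing $L_{\rm mean}$.

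\medskip
\emph{Missed resonances.} Let $T(s)=AP_g(s-m^2)$, with $g\le g_0$ and $m^2$ in the window. We assume only that the event rate at each nominal setting is at least $B+T(s)$.

With $u=s-m^2$, Eqs.~(9) and (13) give the first expression below, and Eq.~(8) gives the second:
\[
h*T=\ln\Big[1+\frac{2gY+Y^2}{u^2+g^2}\Big],\qquad
\ln\Big(1+\frac TB\Big)=\ln\Big[1+\frac{2gY+Y^2g/g_0}{u^2+g^2}\Big].
\]
Since $g\le g_0$, it follows that
\begin{equation}
(h*T)(s)\ \ge\ \ln[1+T(s)/B]\qquad\text{for all }s,\tag{17}
\end{equation}
with equality for $g=g_0$. This is the reason for the choice (13). An event raises the log-likelihood ratio of a hypothesis by the right side of Eq.~(17), and an empty follow-up sweep lowers it by the left side. For the design width, the sweep removes exactly the evidence that the event supplied, for every mass simultaneously.

Consider the positive quantity
\[
V(\ell)=\exp\Big[\int_0^\ell T(s(\ell'))\,d\ell'\Big]
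\prod_{\text{events up to }\ell}\frac{B}{B+T(s_i)}.
\]
Between events it grows at the relative rate $T$. At an event it loses the fraction $T/(B+T)$ of its value, and events occur at a rate of at least $B+T$. Its conditional mean therefore never increases. Since $V(0)=1$ and $L\le L_{\max}$, optional stopping gives $\langle V(L)\rangle\le1$.

Suppose that the scan ends without a discovery. Then every sweep has been completed. The sweep belonging to event $i$ contributes $(h*T)(s_i)$ to the exponent in $V$, which by Eq.~(17) at least compensates the factor $B/[B+T(s_i)]$.

It remains to count the first pass. If $m^2$ lies a distance $x$ above the lower end of the window, the fraction of the area of $T$ covered by this pass is
\[
1-\frac1\pi\Big[\arctan\frac{g}{D+x}+\arctan\frac{g}{D+W-x}\Big]\ \ge\ f .
\]
The inequality holds because the bracket is convex in $x$ and increasing in $g$. By Eq.~(14), the first pass thus contributes at least $\ln(1/\beta)$ to the exponent. So a missed resonance implies $V(L)\ge1/\beta$, and Markov's inequality gives
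\begin{equation}
{\rm Pr}(\text{no discovery})\le\beta.\tag{18}
\end{equation}
This proves condition (b).

\medskip
Let $L_{\rm opt}$ be the infimum of $\langle L\rangle_0$ over all scans that satisfy (a) and (b). Eqs.~(11) and (15) give our main result:
\begin{equation}
K(\alpha,1-\beta)\ \le\ \frac{A}{W}\,\frac{y-1}{y+1}\,L_{\rm opt}\ \le\
\frac{1+2D/W}{f}\,\ln\frac1\beta .\tag{19}
\end{equation}
With $D=\sqrt{Wg_0}$, the edge factor $(1+2D/W)/f$ is $1+O(\sqrt{g_0/W})$. Apart from this factor, the two sides agree to two parts in $10^6$ at $5\sigma$ and $95\%$ power. This establishes Eq.~(1).

For wide windows the same formula also gives the best strict limit on $L$. Take $n=\lceil BL_{\rm mean}+c\sqrt{BL_{\rm mean}}\,\rceil$, so that $n-\mu\ge c(1-\nu)\sqrt{BL_{\rm mean}}$. By Chebyshev's inequality, (a) holds for large $W$ with a constant $c$ independent of $W$. Hence $L_{\max}/L_{\rm mean}\to1$ as $W\to\infty$ with the other parameters fixed.

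\vspace{0.3cm}
\noindent{\bf 3. Initial-state radiation and beam spread}

\medskip
Eq.~(18) needs only a Lorentzian lower bound on the signal. We now find such a bound for the smeared line.

Near the resonance, ISR and beam spread shift the squared collision energy from $s$ to $s-\xi$, with $\xi=m^2(z-\chi)$. Here $\chi$ is Gaussian with variance $2R^2$, and we take the beam resolution $R=0.03\%$ as in Ref.~[5]. For the radiated fraction $z$ we use the exponentiated soft-photon density $az^{a-1}$, with $a=(2\alpha_{\rm em}/\pi)[\ln(s/m_\mu^2)-1]$ [8]. We set $a=0.071$, slightly above its value at $340$~GeV for $\alpha_{\rm em}=1/137$.

To treat arbitrarily narrow states in the same way, we also dither the machine. It runs at $s+\zeta$, where $\zeta$ is continually redrawn from the density $P_d$, and events are recorded at $s$. By the convolution law, the signal at the nominal setting is
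\[
S(s)=A_0\big\langle P_G(s-m^2-\xi)\big\rangle_\xi,\qquad G=g+d.
\]

We keep only the contribution of $z\le z_0$, which has probability $z_0^a$. Under this condition $z$ has mean $az_0/(1+a)$ and variance $az_0^2/[(2+a)(1+a)^2]<0.03z_0^2$. The conditional variance of $\xi$ is then at most
\[
\tau^2=(340~{\rm GeV})^4\,(2R^2+0.03z_0^2).
\]
Let $\bar\xi$ be the conditional mean of $\xi$, and let $u=s-m^2-\bar\xi$. The inequality $\langle1/X\rangle\ge1/\langle X\rangle$ for positive $X$ gives
\begin{equation}
S(s)\ge\frac{A_0z_0^a\,G}{\pi(u^2+G^2+\tau^2)}
=A_0z_0^a\,\frac{G}{\sqrt{G^2+\tau^2}}\,P_{\sqrt{G^2+\tau^2}}(u).\tag{20}
\end{equation}
The factor $G/\sqrt{G^2+\tau^2}$ increases with $G$. Thus every state with $g\le g_{\max}$ is covered by a cascade designed with
\begin{equation}
A\le A_0z_0^a\frac{d}{\sqrt{d^2+\tau^2}},\qquad
g_0\ge\sqrt{(g_{\max}+d)^2+\tau^2}.\tag{21}
\end{equation}
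The scan is applied to the window of shifted centers $m^2+\bar\xi$. For $z_0\le0.008$ this window is longer than $W$ by less than $0.06\%$, which we absorb by rounding $A$ down.

If the background is a known function $B(s)\le B$, one can add random dummy events at the rate $B-B(s)$. Eqs.~(15), (16) and (18) then hold unchanged.

\vspace{0.3cm}
\noindent{\bf 4. The luminosity required for $\mu^+\mu^-\to\pi^0_t\to t\bar c+\bar tc$}

\medskip
For $e^+e^-$ collisions at $240$~GeV with $W\to e\nu,\mu\nu$, Ref.~[9] finds about 1400 background events in $5.6$~ab$^{-1}$, or $0.25$~fb. The efficiency in Eq.~(5) also counts the other $W$ decays, so we adopt $B=1$~fb. This value is an assumed benchmark and has not been obtained from a muon-collider simulation.

Table~1 defines four cases. Cases I--III describe narrow states whose other decays are small, as in the CMS benchmark [7]. If the only decays are those in Eq.~(3), case I contains the whole range $0.01\le\rho_{tc}\le0.1$. Case IV extends to the largest coupling used in Ref.~[5].

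\begin{table}[ht]
\centering
\begin{tabular}{c|ccc|cc|ccc}
case&$\rho_{tc}\le$&$\kappa\ge$&$Br\ge$&$z_0$&$d$&$A$&$g_0$&$D$\\ \hline
I&0.1&1&0.95&0.002&150&30000&205&1600\\
II&0.4&1&0.95&0.004&300&33000&950&3400\\
III&0.1&0.3&0.95&0.002&150&2700&205&1600\\
IV&1.3&1&0.80&0.008&600&29500&8700&10000
\end{tabular}
\caption{Couplings covered, and scan parameters that satisfy Eq.~(21). $A$ is in fb\,GeV$^2$; $d$, $g_0$ and $D$ are in GeV$^2$.}
\end{table}

Table~2 follows by direct substitution. In case I, for example, $A_0\ge5.136\times10^4$~fb\,GeV$^2$, $z_0^a=0.643$ and $\tau=63.3$~GeV$^2$. Eq.~(21) then allows $A\le3.04\times10^4$~fb\,GeV$^2$ and $g_0\ge201$~GeV$^2$. The values in Table~1 give $r=46.6$, $\nu=0.2532$, $f=0.9586$ and $L_1=8.21$~fb$^{-1}$. For $n=47$ we have $\mu=19.86$, and Eq.~(16) gives $1.6\times10^{-7}$. In all four cases the bound (16) is below $2\times10^{-7}$.

\begin{table}[ht]
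\centering
\begin{tabular}{c|ccc|cc|cc}
case&$\nu$&$L_1$&$n$&$L_{\rm mean}$&$L_{\max}$&$L_{\rm any}$&$L_{\rm fixed}$\\ \hline
I&0.2532&8.21&47&11.0&19.9&10.1&17.7\\
II&0.4472&8.23&84&14.9&45.4&12.4&30.5\\
III&0.6100&91.2&510&234&402&215&660\\
IV&0.8190&13.1&850&72.5&709&42.4&165
\end{tabular}
\caption{Luminosities in fb$^{-1}$ for a global $5\sigma$ discovery with $95\%$ probability anywhere in $200$--$340$~GeV, for $B=1$~fb. The guarantees $L_{\rm mean}$ and $L_{\max}$ hold both for the smeared lines and for the design line. The lower bounds $L_{\rm any}$ and $L_{\rm fixed}$ refer to the design line.}
\end{table}

On the design line, every fixed scan needs at least $1.6$, $2.0$, $2.8$ and $2.2$ times $L_{\rm mean}$ in the four cases. In cases I and III, $L_{\rm mean}$ is within $9\%$ of the bound that applies to all scans. The result depends only mildly on the assumed background. In case I, $L_{\rm mean}$ rises from $9.5$ to $20.1$~fb$^{-1}$ as $B$ rises from $0.25$ to $10$~fb.

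In case III even $L_{\max}$ lies below the requirement of any fixed scan. The same is true in case I, although Eq.~(12) is too weak to show it. To see this, consider a fixed scan with $20$~fb$^{-1}$. Averaging over the window shows that, for some mass, the design line yields on average at most $\lambda=AL/W=7.94$ signal events. We may assume equality, by adding luminosity whose events are ignored.

Given exactly $j$ signal events, the likelihood ratio to pure background is
\[
Z_j=\lambda^{-j}\sum\ \prod_{k=1}^j\frac{S_0(s_{i_k}-m^2)}{B},
\]
where the sum runs over ordered $j$-tuples of distinct events. In $Z_j^2$ we group pairs of tuples by the number $i$ of events that they share. Each unshared event averages to $\lambda$, and each shared event to at most $r\lambda$, because $S_0/B\le r$. Hence
\begin{equation}
\langle Z_j^2\rangle_0\le\sum_{i=0}^j\binom ji^2\,i!\,\Big(\frac r\lambda\Big)^i
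<5.1\times10^4\qquad(j\le4).\tag{22}
\end{equation}
By the Cauchy--Schwarz inequality, the discovery probability for such $j$ is at most $(\alpha\langle Z_j^2\rangle_0)^{1/2}<0.122$. The Poisson probability of $j\le4$ is $0.103$. The fixed scan therefore misses this line with probability above $0.09$, and fails condition (b).

For the broad lines of case IV our result is weaker. The window is only a few line widths long, so the edge factor is large. The stopping rule is also wasteful there, as the value of $L_{\max}$ shows. If the background is neglected as in Ref.~[5], however, the first pass of about $13$~fb$^{-1}$ already gives a signal event with $95\%$ probability for every mass and coupling in this case.

\vspace{0.5cm}
\noindent{\bf IV. Conclusions}

\medskip
A neutral top-pion can be found through $\mu^+\mu^-\to t\bar c+\bar tc$ without prior knowledge of its mass, and in the presence of background. For Breit--Wigner lines of unknown mass and bounded width, Eq.~(19) determines the least mean luminosity of the search up to edge effects. The cascade scan attains it, so no other strategy can improve on its leading term. The result applies equally to any other narrow $s$-channel resonance.

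For $\kappa=1$, $\rho_{tc}\le0.1$, $Br\ge0.95$ and $B=1$~fb, the whole window $200$--$340$~GeV is covered at a global $5\sigma$ with at most $20$~fb$^{-1}$, including ISR and beam spread. This is the luminosity that Ref.~[5] assigned to a single known mass. If no such state exists, the scan excludes it at $95\%$ confidence after at most $11$~fb$^{-1}$ on average. For $\kappa=0.3$ the corresponding figures are $402$ and $234$~fb$^{-1}$. These couplings lie well below those excluded by the same-sign top search [7].

The inequalities are exact within the stated model, while the numerical values depend on the fixed-width and soft-photon approximations and on the assumed efficiency and background. We have not included the time needed to change the beam energy. Nor have we minimized the luminosity spent after a real resonance has been encountered, which matters most for broad states.

\vspace{0.5cm}
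\noindent{\bf References}

\begin{enumerate}
\item[{[1]}] V. Barger, M. S. Berger, J. F. Gunion and T. Han, Phys. Rept. {\bf 286} (1997) 1.
\item[{[2]}] C. T. Hill, Phys. Lett. B {\bf 345} (1995) 483.
\item[{[3]}] H.-J. He and C.-P. Yuan, Phys. Rev. Lett. {\bf 83} (1999) 28.
\item[{[4]}] D. Atwood, L. Reina and A. Soni, Phys. Rev. Lett. {\bf 75} (1995) 3800.
\item[{[5]}] C. Yue, L. Liu and D. Yu, hep-ph/0306115.
\item[{[6]}] R. S. Chivukula et al., arXiv:1207.0450.
\item[{[7]}] CMS Collaboration, arXiv:2311.03261.
\item[{[8]}] M. Greco, T. Han and Z. Liu, arXiv:1607.03210.
\item[{[9]}] L. Shi and C. Zhang, arXiv:1906.04573.
\item[{[10]}] R. Casalbuoni et al., hep-ph/9809523; B. A. Dobrescu, hep-ph/9802259.
\item[{[11]}] Y. Alexahin et al., arXiv:1308.2143, Sec.~2.2, and references therein.
\item[{[12]}] KEDR Collaboration, arXiv:1107.2824.
\item[{[13]}] A. Gallo Rosso, S. Algeri and J. Conrad, arXiv:2210.16095; A. Gallo Rosso and J. Conrad, arXiv:2610.34325.
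\item[{[14]}] A. Wald, \emph{Sequential Analysis} (Wiley, 1947); A. Dvoretzky, J. Kiefer and J. Wolfowitz, Ann. Math. Statist. {\bf 24} (1953) 254; H. Chernoff, Ann. Math. Statist. {\bf 30} (1959) 755.
\item[{[15]}] E. C. Posner and H. Rumsey, IEEE Trans. Inf. Theory {\bf 12} (1966) 248; K. Sh. Zigangirov, Theory Probab. Appl. {\bf 11} (1966) 294; L. Lai, H. V. Poor, Y. Xin and G. Georgiadis, IEEE Trans. Inf. Theory {\bf 57} (2011) 5375; \emph{The Brownian scanning problem over a fixed horizon}, arXiv:2612.07553.
\item[{[16]}] R. M. Castro, arXiv:1206.0648; M. L. Malloy and R. D. Nowak, IEEE Trans. Inf. Theory {\bf 60} (2014) 7862.
\item[{[17]}] A. G. Hawkes and D. Oakes, J. Appl. Probab. {\bf 11} (1974) 493.
\item[{[18]}] P. Br\'emaud, \emph{Point Processes and Queues} (Springer, 1981).
\end{enumerate}

\end{document}
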